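\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\init}{\mathrm{in}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{$F$-anti-nilpotency does not localize}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
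We show that, in every prime characteristic $p$, $F$-anti-nilpotency does not pass to localizations and Cartier-anti-nilpotency does not pass to completions. The counterexamples are graded Cohen--Macaulay domains defined by Herzog ideals. One has dimension three, another is normal of dimension four, and among $F$-finite rings these dimensions are the least possible. More generally, up to an extension of the base field, every finite length module with a Frobenius action occurs in the local cohomology of a localization of a normal $F$-anti-nilpotent ring. We trace the failure to monodromy groups of order divisible by $p$, and prove that localization holds in their absence.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\mm)$ be a Noetherian local ring of prime characteristic $p$. Following \cite{EH,MQ}, we call $R$ {\it $F$-anti-nilpotent} if Frobenius acts injectively on $H^i_\mm(R)/N$ for every $i$ and every $F$-stable submodule $N$. This condition is weaker than $F$-purity \cite{Ma14} and stronger than $F$-injectivity. It deforms \cite{MQ}, although neither of those two does \cite{Fed,SSi}. It is therefore well suited to the study of {\it Herzog ideals}, that is, ideals of a polynomial ring that have a squarefree initial ideal \cite{CV,HTVW,KV}. De Stefani, Ma and Varbaro proved that a homogeneous Herzog ideal defines a ring which is $F$-anti-nilpotent at its homogeneous maximal ideal \cite[Theorem 1.1]{DMV}.

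The basic open problem about this class of singularities has been whether it is closed under localization. An affirmative answer was stated in \cite[Theorem 5.10]{Ma14}, but Schwede found a gap in the proof, see \cite[Remark 2.6]{DMV}. He proposed a dual condition, {\it Cartier-anti-nilpotency}, which does localize \cite{SSm}. It is asked in \cite[Question 2.8]{DMV} whether the two conditions agree for $F$-finite local rings. They agree for complete rings, and at the vertex of a graded ring \cite[Proposition 2.10]{DMV}. The case of the other primes of a graded ring was left open in \cite[Remark 2.11]{DMV}.

In Section 3 we answer all of these questions in the negative.

\begin{theorem}[{Theorem~\ref{t:main}}]\label{t:A}
Let $k$ be a field containing $\FF_{p^2}$, and let $\zeta_1,\dots,\zeta_{p+1}\in k$ be the roots of $T^{p+1}-1$. Let $R$ be the quotient of $k[w_1,\dots,w_{p+1},u,y,h]$ by the quadrics
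\[
(\zeta_i-\zeta_j)w_iw_j-u(w_i-w_j)\quad (i<j),\qquad yu-h(w_1+\dots+w_{p+1}).
\]
Then $R$ is a three-dimensional Cohen--Macaulay domain and an algebra with straightening law. It is $F$-anti-nilpotent at its homogeneous maximal ideal, but not at the prime $P=(w_1,\dots,w_{p+1},u,y)$.

There is also a normal Cohen--Macaulay standard graded domain of dimension four, defined by a Herzog ideal, which is $F$-anti-nilpotent at its homogeneous maximal ideal but not at some other homogeneous prime.
\end{theorem}

Thus the gap in \cite[Theorem 5.10]{Ma14} cannot be repaired, and the theorem of \cite{DMV} extends neither to other primes nor to non-homogeneous Herzog ideals. We also deduce that Cartier-anti-nilpotency does not pass to completions, and that the $F$-anti-nilpotent locus need not be open. Moreover, no condition that implies $F$-anti-nilpotency and holds for Stanley--Reisner rings can both deform and localize. See Corollary~\ref{c:consequences}.

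One may still hope that a weak form of the property survives localization. For instance, a finite length subquotient of an anti-nilpotent module is killed by the maximal ideal and has injective Frobenius action. In Section 4 we prove that after localization there is no restriction at all on such subquotients.

\begin{theorem}[{Theorem~\ref{t:universal}}]
Let $k$ be an infinite field of characteristic $p$. Let $W$ be a finite length $k[y_1,\dots,y_d]$-module supported at the origin, with an arbitrary Frobenius action. Then there are a normal Cohen--Macaulay graded domain $R$ of dimension $d+3$, defined by a Herzog ideal, and a homogeneous prime $P$ with $R/P=k[h]$, such that $R_\mm$ is $F$-anti-nilpotent and $W\otimes_kk(h)$ is an $F$-stable subquotient of $H^{d+2}_P(R_P)$.
\end{theorem}

Finally, in Section 5 we locate the obstruction. Each simple Cartier module with nonzero structure map has a finite monodromy group, and only those groups whose order is divisible by $p$ can cause a failure.

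\begin{theorem}[{Theorem~\ref{t:tame} and Corollary~\ref{c:low}}]
Let $R$ be an $F$-finite $F$-anti-nilpotent local ring and $P$ a prime. Suppose that every composition factor of the Cartier modules $H^{-i}(\omega_R^\bullet)$ whose annihilator is strictly contained in $P$ has monodromy group of order prime to $p$. Then $R_P$ is $F$-anti-nilpotent.

In particular, $F$-anti-nilpotency localizes for $F$-finite local rings of dimension at most two, and for normal ones of dimension at most three.
\end{theorem}

Rings that are $F$-injective but not $F$-anti-nilpotent were known before, in dimension one \cite[Example 2.16]{EH} and, among normal rings, in dimension two \cite{DPS}. They are built from inseparable extensions of the residue field. By Corollary~\ref{c:low}, no example of either kind is a localization of an $F$-finite $F$-anti-nilpotent ring. Our examples come instead from a wildly ramified self-map of $\PP^1$ whose fiber has more than one point. Pinching along a finite map, which underlies the three-dimensional example, is also used in \cite{EH,SSi}. Non-normal domains with straightening law go back to Hibi and Watanabe \cite{HW}. Section 5 relies on a test element argument in the spirit of \cite{Bli}.

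\section{Preliminaries in prime characteristic}

All rings are commutative, Noetherian and of characteristic $p$. Graded algebras over a field are finitely generated by elements of positive degree, and $\mm$ denotes their homogeneous maximal ideal.

\subsection{Frobenius actions}
A {\it Frobenius action} on an $R$-module $M$ is an additive map $F\colon M\to M$ with $F(rx)=r^pF(x)$. Tensor products are given the action $F\otimes F$. An $F$-stable submodule $N$ is {\it full} if it is generated by $F(N)$. The module $M$ is {\it anti-nilpotent} if $F$ is injective on $M/N$ for every $F$-stable $N$. This property passes to $F$-stable subquotients.

A local ring $(R,\mm)$ is {\it FH-finite} if each $H^i_\mm(R)$ has finitely many $F$-stable submodules. It has {\it FH-finite length} if each $H^i_\mm(R)$ has finite length as a module with Frobenius action. We will use the following facts.

\begin{enumerate}
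\item[(F1)] $H^i_\mm(R)$ is anti-nilpotent if and only if all of its $F$-stable submodules are full \cite[Lemma 2.1]{MQ}.
\item[(F2)] $F$-pure local rings are $F$-anti-nilpotent \cite[Theorem 1.1]{Ma14}.
\item[(F3)] $R$ is $F$-anti-nilpotent if and only if $R[[z]]$ has FH-finite length, if and only if $R[[z_1,\dots,z_s]]$ is FH-finite for all $s\geq 0$ \cite[Theorem 4.15]{EH}.
\item[(F4)] Let $R\to R_1$ be a flat local map such that $\mm R_1$ is the maximal ideal of $R_1$. If $R_1$ is $F$-anti-nilpotent, then so is $R$. This follows from faithful flatness and the identity $H^i_\mm(R_1)=H^i_\mm(R)\otimes_RR_1$.
\end{enumerate}

\subsection{Cartier modules}
Let $R$ be $F$-finite. A {\it Cartier module} is a finitely generated $R$-module $M$ with an $R$-linear map $C\colon F_*M\to M$. We call $M$ {\it unit} if the adjoint map
\[
M\longrightarrow \Hom_R(F_*R,M),\qquad x\longmapsto (r\mapsto C(rx)),
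\]
is bijective. We call $M$ {\it anti-nilpotent} if $C(N)=N$ for every Cartier submodule $N$. The latter property is closed under extensions.

Now let $R$ be local. The cohomology modules $H^{-i}(\omega_R^\bullet)$ of the normalized dualizing complex are Cartier modules, compatibly with completion and, up to a shift, with localization. The ring $R$ is {\it Cartier-anti-nilpotent} if all of them are anti-nilpotent.

\begin{enumerate}
\item[(C1)] Matlis duality matches the Cartier submodules of $H^{-i}(\omega_R^\bullet)\otimes_R\widehat R$ with the $F$-stable quotients of $H^i_\mm(R)$, and surjectivity of $C$ with injectivity of $F$ \cite[Proposition 5.2]{BB}. Hence $R$ is $F$-anti-nilpotent if and only if $\widehat R$ is Cartier-anti-nilpotent.
\item[(C2)] If $R$ is $F$-anti-nilpotent, then it is Cartier-anti-nilpotent. If $R$ is Cartier-anti-nilpotent, then so are its localizations. See \cite[Section 2.2]{DMV}.
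\item[(C3)] An anti-nilpotent Cartier module has a finite filtration whose factors are simple with $C\neq0$ \cite[Proposition 4.23]{BB}. A localization of such a factor is zero or again simple with $C\ne0$ \cite[Lemma 4.5]{Ma14}.
\end{enumerate}

\subsection{Herzog ideals at the vertex}
For $F$-finite fields the next statement is \cite[Theorem 1.1]{DMV}. We give a direct proof that works over any field.

\begin{proposition}\label{p:vertex}
Let $S$ be a graded polynomial ring over a field $k$, let $I\subseteq S$ be a proper homogeneous Herzog ideal, and put $R=S/I$. Then $R_\mm$ is $F$-anti-nilpotent.
\end{proposition}

\begin{proof}
Let $\overline R=S/\init(I)$ be a Stanley--Reisner degeneration of $R$. Choose integer weights for the variables such that $\init(I)$ is the ideal of leading forms of $I$. Since $I$ is homogeneous, we may subtract a multiple of the degree and assume that all these weights are negative. Homogenize $I$ with a new variable $t$ of weight $1$ and degree $0$. By \cite[Theorem 15.17]{Eis} we obtain a free $k[t]$-algebra $\widetilde R$, graded by both degree and weight, with
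\begin{equation}\label{e:family}
\widetilde R/(t)=\overline R,\qquad \widetilde R/(t-1)=R,\qquad \widetilde R_t\cong R[t^{\pm1}].
\end{equation}
Put $\widetilde H=H^i_\mm(\widetilde R)$, where $\mm$ is generated by the variables of $S$. The element $t-1$ is a nonzerodivisor on every weight-graded module. So the long exact sequences give
\[
\widetilde H/(t-1)\widetilde H=H^i_\mm(R),\qquad \widetilde H/t\widetilde H\subseteq H^i_\mm(\overline R),
\]
compatibly with Frobenius. By Hochster's formula \cite[Theorem 5.3.8]{BH}, $H^i_\mm(\overline R)$ lives in nonpositive multidegrees, hence in nonnegative weights. Each degree component of $\widetilde H$ is finitely generated over $k[t]$, so $\widetilde H$ also lives in nonnegative weights.

Let $N\subseteq H^i_\mm(R)$ be $F$-stable. Let $\widetilde N\subseteq\widetilde H$ be spanned by the weight-homogeneous elements whose image lies in $N$. Then $\widetilde N$ is an $F$-stable submodule, it maps onto $N$, and $\widetilde N\cap t\widetilde H=t\widetilde N$. Thus $\widetilde N/t\widetilde N$ is an $F$-stable submodule of $H^i_\mm(\overline R)$. As $\overline R$ is $F$-pure, this submodule is full by (F1) and (F2). In other words, $\widetilde N=\widetilde R\,F(\widetilde N)+t\widetilde N$. Induction on the weight gives $\widetilde N=\widetilde R\,F(\widetilde N)$. Hence $N$ is full, and (F1) applies.
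\end{proof}

\section{Herzog ideals and localization}

We attach two graded rings to a family of rational functions on $\PP^1$. Write $T=x_0/x_1$, and identify binary forms of degree $n$ in $x_0,x_1$ with polynomials in $T$ of degree at most $n$.

\begin{construction}\label{con}
Let $k$ be a field, $n\geq2$ and $d\geq1$, and put $B=k[y_1,\dots,y_d]$. Choose distinct $\zeta_1,\dots,\zeta_n\in k$ and set $u=\prod_i(x_0-\zeta_ix_1)$. Choose
\[
\ell\in k[x_0,x_1]_n\otimes_kk[y_2,\dots,y_d]
\]
whose reduction $\ell_0$ modulo $(y_2,\dots,y_d)$ is coprime to $u$. Let $\delta\geq1$ be at least the degree of $\ell$ in $y_2,\dots,y_d$. Define a standard graded ring $A$, a form $v$ and an element $\rho\in A_{\delta+1}$ in one of two ways:
\begin{enumerate}
\item[(a)] $A_j=k[x_0,x_1]_{nj}$, \ $v=1$, \ $\rho=0$;
\item[(b)] $A_j=k[x_0,x_1]_{nj}\otimes_kk[s_0,s_1]_{2j}$, \ $v=s_0s_1$, \ $\rho=x_1^{n(\delta+1)}(s_0^{2\delta+2}+s_1^{2\delta+2})$.
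\end{enumerate}
Thus $A$ is a normal toric ring, hence Cohen--Macaulay. Its dimension $c$ is $2$ in case (a) and $3$ in case (b). Put
\[
\alpha=vu,\qquad \beta=v\,h^\delta\ell(y_2/h,\dots,y_d/h)+\rho,\qquad R=A[y_1,\dots,y_d,h]/(\alpha y_1-\beta).
\]
We grade $R$ by $\deg y_1=\delta$ and $\deg y_2=\dots=\deg y_d=\deg h=1$. Finally, set
\[
R'=R/(h-1),\qquad P=(A_+,y_1,\dots,y_d)R,\qquad \nn=(A_+,y_1,\dots,y_d)R'.
\]
\end{construction}

We have $R/P=k[h]$ and $R'/A_+R'=B$. Since $h$ has degree one, $R_h\cong R'[h^{\pm1}]$, and under this isomorphism $P$ corresponds to $\nn[h^{\pm1}]$. Therefore
\begin{equation}\label{e:dehom}
H^i_P(R_P)\cong H^i_\nn(R')\otimes_kk(h)
\end{equation}
compatibly with Frobenius.

\begin{proposition}\label{p:structure}
The ring $R$ is a Cohen--Macaulay domain of dimension $c+d$, and it is normal in case {\rm(b)}. Both $R$ and $R'$ are defined by Herzog ideals. In particular, $R_\mm$ is $F$-anti-nilpotent.
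\end{proposition}

\begin{proof}
We first show that $A$ is an algebra with straightening law (ASL, see \cite{BV}). Put $w_0=u$ and $w_i=x_1u/(x_0-\zeta_ix_1)$, so that $w_i/w_0=1/(T-\zeta_i)$. By partial fractions, the distinct monomials of the form $w_0^aw_i^b$ are a basis of $\bigoplus_jk[x_0,x_1]_{nj}$, and
\begin{equation}\label{e:straight}
(\zeta_i-\zeta_j)w_iw_j=w_0(w_i-w_j)\qquad(1\leq i<j\leq n).
\end{equation}
So this ring is an ASL on the poset in which $w_0$ lies below the pairwise incomparable elements $w_1,\dots,w_n$. Likewise $\bigoplus_jk[s_0,s_1]_{2j}$ is an ASL on the poset in which $s_0s_1$ lies below $s_0^2$ and $s_1^2$. The Segre product of these two rings is an ASL on the product poset. Indeed, a multichain in the product is a pair of multichains of equal length, and a product of two generators is straightened by straightening in each factor.

In both cases, then, $A=k[X]/J$ is an ASL on a poset with least element $\alpha$. For a degree reverse lexicographic order extending the poset, $\init(J)$ is generated by the products of two incomparable variables. None of these products involves $X_\alpha$. Order the monomials of $k[X,y,h]$ first by the exponent of $y_1$, and break ties by a monomial order that restricts to the chosen one on $k[X]$. The extra equation $\alpha y_1-\beta$ has a lift with initial term $X_\alpha y_1$, which is coprime to the generators of $\init(J)$. By Buchberger's criterion, the ideal of $R$ has the squarefree initial ideal $\init(J)+(X_\alpha y_1)$. The same argument applies to $R'$. Proposition~\ref{p:vertex} now gives the last assertion.

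Put $D=A[y_2,\dots,y_d,h]$. As a hypersurface in $D[y_1]$, the ring $R$ is Cohen--Macaulay of dimension $c+d$. We claim that $(\alpha,\beta)D$ has height two. In case (a) this holds because $\ell_0$ and $u$ are coprime. In case (b), $\alpha$ defines a grid of $n+2$ lines in $\PP^1\times\PP^1$. Each line contains a node of the grid, and at each node $v=0$ and $\rho\ne0$. So $\beta$ vanishes on no component of $V(\alpha)$, which proves the claim. It follows that $\alpha$ is a nonzerodivisor on $R$. Hence $R\subseteq R_\alpha=D_\alpha$ is a domain.

In case (b) it remains to check Serre's condition $(R_1)$. The ring $R_\alpha=D_\alpha$ is regular, since $A$ is regular outside $A_+$. Because $R/\alpha R=(D/(\alpha,\beta))[y_1]$, a height one prime of $R$ containing $\alpha$ has the form $\qq R$, where $\qq$ is a minimal prime of $(\alpha,\beta)D$. The prime $\qq$ has height two, so it does not contain $A_+$, and $D_\qq$ is regular. It contains $\beta$, so it is not the extension of the prime of a node. Hence $D_\qq/(\alpha)$ is regular, that is, $\alpha\notin\qq^2D_\qq$. Then $\alpha y_1-\beta$ is not in the square of the maximal ideal of $D[y_1]_{\qq D[y_1]}$, and $R_{\qq R}$ is regular.
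\end{proof}

Let $\widehat B=k[[y_1,\dots,y_d]]$ and $E=H^d_{(y_1,\dots,y_d)}(B)$. For a root $\tau\in k$ of $\ell_0(T)$, put
\[
\Lambda_\tau=\widehat B[[T-\tau]]/(y_1-\ell/u).
\]
This is a finite free $\widehat B$-algebra. The $p$-th power map induces a Frobenius action on $\Lambda_\tau/\widehat B$.

\begin{proposition}\label{p:subquotient}
Let $\tau_1,\dots,\tau_r\in k$ be distinct roots of $\ell_0(T)$. Then
\[
\bigoplus_{j=1}^r\,(\Lambda_{\tau_j}/\widehat B)\otimes_{\widehat B}E
\]
is an $F$-stable subquotient of $H^{c+d-1}_\nn(R')$. Here $R'$ acts through $R'/A_+R'=B$.
\end{proposition}

\begin{proof}
Put $g=y_1u-\ell$ and $f=vg-\rho$, so that $R'=(A\otimes_kB)/(f)$. The ring $A\otimes_kB$ is Cohen--Macaulay. The long exact sequence for multiplication by $f$ identifies $H^{c+d-1}_\nn(R')$ with the annihilator of $f$ in $H^c_{A_+}(A)\otimes_kE$. Under this identification, Frobenius acts as $f^{p-1}F$.

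Grade this module by the first factor. We have $H^c_{A_+}(A)_j=0$ for $j\geq0$. So $V=H^c_{A_+}(A)_{-1}$ is killed by $A_+$, and $V\otimes_kE$ is a submodule of the annihilator of $f$. The map $F$ sends $V\otimes_kE$ into degree $-p$. Moreover, $f^{p-1}$ is the sum of $(vg)^{p-1}$, which has degree $p-1$, and of terms of degree at least $p$. Hence $V\otimes_kE$ is $F$-stable, with action $(vg)^{p-1}F$.

In case (a) we have $V=H^1(\PP^1,\OO(-n))$. In case (b) we have $V=H^1(\PP^1,\OO(-n))\otimes_kH^1(\PP^1,\OO(-2))$, and $v^{p-1}F$ fixes the generator $1/(s_0s_1)$ of the second factor. So in both cases $H^{c+d-1}_\nn(R')$ contains the $F$-stable submodule
\begin{equation}\label{e:sub}
H^1(\PP^1,\OO(-n))\otimes_kE\quad\text{with Frobenius action } g^{p-1}F.
\end{equation}

Let $Z\subseteq\PP^1_{\widehat B}$ be defined by $g$. Its closed fiber is defined by $\ell_0\neq0$, so $Z=\Spec\Lambda$ is finite over $\widehat B$. Consider the exact sequence
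\[
0\longrightarrow\OO(-n)\xrightarrow{\ g\ }\OO\longrightarrow\OO_Z\longrightarrow0
\]
on $\PP^1_{\widehat B}$. It is compatible with the action $g^{p-1}F$ on the first term and with Frobenius on the other two. It gives $H^1(\PP^1_{\widehat B},\OO(-n))\cong\Lambda/\widehat B$. Thus the module \eqref{e:sub} is $(\Lambda/\widehat B)\otimes_{\widehat B}E$. Finally, $\Lambda$ is a product of complete local rings, and the $\Lambda_{\tau_j}$ are among the factors. So $\Lambda/\widehat B$ maps onto $\bigoplus_j\Lambda_{\tau_j}/\widehat B$, compatibly with Frobenius.
\end{proof}

\begin{theorem}\label{t:main}
Let $k$ be a field containing $\FF_{p^2}$. In Construction~\ref{con} take
\[
d=\delta=1,\qquad n=p+1,\qquad u=x_0^{p+1}-x_1^{p+1},\qquad \ell=x_0^px_1.
\]
Then $R$ is a standard graded Cohen--Macaulay domain defined by a Herzog ideal, and $R_\mm$ is $F$-anti-nilpotent. Neither $R_P$ nor $R'_\nn$ is $F$-anti-nilpotent. In case {\rm(a)}, $R$ is the three-dimensional ASL of Theorem~\ref{t:A}. In case {\rm(b)}, $R$ is normal of dimension four.
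\end{theorem}

\begin{proof}
The polynomial $T^{p+1}-1$ has $p+1$ distinct roots in $\FF_{p^2}$, so the construction applies. Write $y=y_1$. For the root $\tau=0$ of $\ell$ we have $\Lambda_0=k[[T]]$, with $y=T^p/(T^{p+1}-1)$. Equivalently,
\begin{equation}\label{e:wild}
T^{-p}=T-y^{-1}.
\end{equation}
Since $E=k((y))/k[[y]]$, Proposition~\ref{p:subquotient} shows that
\[
k((T))\big/\big(k[[T]]+k((y))\big)
\]
is an $F$-stable subquotient of $H^c_\nn(R')$. Every nonzero element of $k((y))$ has $T$-adic order divisible by $p$, so the class of $T^{-1}$ is nonzero. By \eqref{e:wild}, Frobenius kills this class. Hence $R'_\nn$ is not $F$-anti-nilpotent, and by \eqref{e:dehom} neither is $R_P$.

The other assertions follow from Proposition~\ref{p:structure}, except for the description of $R$ in case (a). The derivative of $T^{p+1}-1$ is $T^p$. So $\ell/u=\sum_i1/(T-\zeta_i)$, that is, $\ell=w_1+\dots+w_{p+1}$. Together with \eqref{e:straight}, this gives the presentation in Theorem~\ref{t:A}. The initial terms of the equations are $w_iw_j$ and $yu$. Thus $R$ is an ASL on the poset with relations $h<u<w_i$ and $h<y<w_i$.
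\end{proof}

\begin{remark}
In case (a), $R$ is the Rees algebra of the parameter ideal $(u,\ell)$ of the Veronese ring $A$. The map $\ell/u\colon\PP^1\to\PP^1$ has two points over $y=0$. One is the wildly ramified point $T=0$, and the other is the unramified point $T=\infty$. Hence $\Lambda=k[[T]]\times k[[y]]$, and the module \eqref{e:sub} is $k((T))/k[[T]]$, on which Frobenius is injective. The submodule $k((y))/k[[y]]$ that destroys anti-nilpotency comes from the idempotents of $\Lambda$, which do not exist over $k[y]_{(y)}$. This explains why the failure is invisible to Cartier modules before completion.
\end{remark}

\begin{cor}\label{c:consequences}
Let $R$ and $P$ be as in Theorem~\ref{t:main}, with $k$ an $F$-finite field. Let $\widehat R$ be the $\mm$-adic completion of $R$.
\begin{enumerate}
\item The ring $R_P$ is Cartier-anti-nilpotent but not $F$-anti-nilpotent. Its completion is not Cartier-anti-nilpotent.
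\item The complete local ring $\widehat R$ is $F$-anti-nilpotent, but $\widehat R_{P\widehat R}$ is not. The ring $\widehat R[[z]]$ is FH-finite, and it has a localization that does not have FH-finite length.
\item If $k$ is algebraically closed, the closed points at which $R$ is $F$-anti-nilpotent do not form an open subset of the maximal spectrum.
\item There are an $F$-finite local ring $R_1$ and a nonzerodivisor $t$ such that $R_1/(t)$ is a Stanley--Reisner ring localized at its vertex, while some localization of $R_1$ is not $F$-anti-nilpotent.
\end{enumerate}
\end{cor}

\begin{proof}
(1) Combine Theorem~\ref{t:main} with (C1) and (C2).

(2) The ideal $P\widehat R$ is prime, as $\widehat R/P\widehat R=k[[h]]$. The first claim follows from (F4). By (F3), $\widehat R[[z]]$ is FH-finite. The completion of its localization at $(P,z)$ is a power series ring in $z$ over the completion of $\widehat R_{P\widehat R}$. By (F3) again, this ring does not have FH-finite length.

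(3) Let $\lambda\in k^\times$. The top local cohomology of $R_h\cong R'[h^{\pm1}]$ at $P+(h-\lambda)$ is $H^c_\nn(R')\otimes_kH^1_{(h-\lambda)}(k[h])$. It has a subquotient on which Frobenius is not injective, because $H^c_\nn(R')$ does. So the vertex is the only $F$-anti-nilpotent closed point on the line $V(P)$.

(4) Take $R_1=\widetilde R_{\mm+(t)}$, with $\widetilde R$ as in \eqref{e:family}. Let $Q\subseteq\widetilde R$ be the prime generated by all the variables other than $h$ and $t$. The isomorphism $\widetilde R_t\cong R[t^{\pm1}]$ rescales the variables by powers of $t$. So $\widetilde R_Q\cong R[t]_{PR[t]}$, which is not $F$-anti-nilpotent by (F4).
\end{proof}

Part (2) shows that each of the three localization statements in \cite[Theorem 5.10]{Ma14} is false, and that so is the implication $(2)\Rightarrow(1)$ of \cite[Theorem 4.6]{Ma14}.

\section{Finite length subquotients of local cohomology}

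We now choose $\ell$ and $u$ so as to realize any prescribed finite length module.

\begin{theorem}\label{t:universal}
Let $k$ be an infinite field of characteristic $p$, and let $B=k[y_1,\dots,y_d]$ with $d\geq1$. Let $W$ be a finite length $B$-module supported at the origin, with any Frobenius action. Then the data of Construction~\ref{con} can be chosen so that, in both cases {\rm(a)} and {\rm(b)},
\begin{enumerate}
\item $W$ is an $F$-stable subquotient of $H^{c+d-1}_\nn(R')$, and
\item $W\otimes_kk(h)$ is an $F$-stable subquotient of $H^{c+d-1}_P(R_P)$.
\end{enumerate}
In case {\rm(b)}, $R$ is a normal Cohen--Macaulay domain of dimension $d+3$, defined by a Herzog ideal, and $R_\mm$ is $F$-anti-nilpotent.
\end{theorem}

\begin{proof}
By \eqref{e:dehom} and Proposition~\ref{p:structure}, it suffices to prove (1). Choose generators $\eta_1,\dots,\eta_r$ of $W$, with $r\geq1$. Choose $m\geq1$ such that $(y_1^m,\dots,y_d^m)W=0$. Since $W$ is Noetherian, there are $e\geq1$ and $b_{ij}\in B$ with
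\begin{equation}\label{e:relation}
F^e\eta_j+\sum_{i=0}^{e-1}b_{ij}F^i\eta_j=0\qquad(j=1,\dots,r).
\end{equation}
Put $q=p^e$ and $\mathbf y=y_1\cdots y_d$. For a new variable $\theta$, set
\[
G_j=\theta^q+\sum_{i=0}^{e-1}b_{ij}\,\mathbf y^{m(q-p^i)}\,\theta^{p^i}\in B[\theta].
\]
We have $y_1-G_j\equiv y_1$ modulo $\theta$. By Weierstrass preparation, $y_1-G_j$ is a unit multiple of $y_1-\varphi_j$ in $\widehat B[[\theta]]$, for some $\varphi_j\in k[[\theta,y_2,\dots,y_d]]$. Setting all the $y_i$ equal to zero shows that $\varphi_j(\theta,0,\dots,0)$ has order $q$.

We next approximate all the $\varphi_j$ by a single rational function. Fix $\nu>q(mq)^d$ and put $n=r\nu$. Choose pairwise distinct elements $\tau_1,\dots,\tau_r,\zeta_1,\dots,\zeta_n$ of $k$, and let $u=\prod_i(T-\zeta_i)$. By the Chinese remainder theorem, there is $\ell\in k[T,y_2,\dots,y_d]$ of degree less than $n$ in $T$ such that, for every $j$,
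\begin{equation}\label{e:approx}
\ell/u\equiv\varphi_j(T-\tau_j,y_2,\dots,y_d)\quad\text{modulo }(T-\tau_j,y_2,\dots,y_d)^\nu .
\end{equation}
Adding a general scalar multiple of $\prod_j(T-\tau_j)^\nu$ to $\ell$ preserves \eqref{e:approx} and makes $\ell_0$ coprime to $u$. We use these data in Construction~\ref{con}, with any admissible $\delta$.

Fix $j$ and write $\theta=T-\tau_j$. By \eqref{e:approx}, $\tau_j$ is a root of $\ell_0$ of multiplicity $q$. So $\Lambda_{\tau_j}$ is free over $\widehat B$ with basis $1,\theta,\dots,\theta^{q-1}$. In particular, its quotient by $(y_1^{mq},\dots,y_d^{mq})$ has length $q(mq)^d<\nu$. In $\Lambda_{\tau_j}$, the element $y_1-G_j$ is a unit multiple of $\ell/u-\varphi_j$. It therefore lies in the $\nu$-th power of the maximal ideal, and so
\begin{equation}\label{e:congr}
G_j\equiv y_1\quad\text{modulo }(y_1^{mq},\dots,y_d^{mq})\Lambda_{\tau_j}.
\end{equation}

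Let $[\mathbf y^{-a}]\in E$ denote the \v Cech class of $\mathbf y^{-a}$. Its annihilator is $(y_1^a,\dots,y_d^a)$. Consider
\[
\xi_j=\theta\otimes[\mathbf y^{-m}]\in(\Lambda_{\tau_j}/\widehat B)\otimes_{\widehat B}E .
\]
Then $F^i\xi_j=\theta^{p^i}\otimes[\mathbf y^{-mp^i}]$. Using \eqref{e:congr} and $y_1\in\widehat B$, we find
\begin{equation}\label{e:relation2}
F^e\xi_j+\sum_{i=0}^{e-1}b_{ij}F^i\xi_j=G_j\otimes[\mathbf y^{-mq}]=y_1\otimes[\mathbf y^{-mq}]=0.
\end{equation}
Hence $U_j=\sum_{i<e}B\,F^i\xi_j$ is $F$-stable. The elements $\theta^{p^i}$ with $0\leq i<e$ are part of a basis of $\Lambda_{\tau_j}/\widehat B$. Therefore
\[
U_j=\bigoplus_{i=0}^{e-1}B\,F^i\xi_j,\qquad B\,F^i\xi_j\cong B/(y_1^{mp^i},\dots,y_d^{mp^i}).
\]
By the choice of $m$, there is a $B$-linear map $U_j\to W$ sending $F^i\xi_j$ to $F^i\eta_j$ for $i<e$. It commutes with Frobenius, by \eqref{e:relation} and \eqref{e:relation2}. Thus $W$ is an $F$-stable quotient of $\bigoplus_jU_j$, and (1) follows from Proposition~\ref{p:subquotient}.
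\end{proof}

For $d=1$ we may take $\delta=1$, so that $R$ is standard graded. Thus already for normal standard graded rings of dimension four, a nilpotent subquotient of $H^3_P(R_P)$ can have any index of nilpotency. Taking $W=k^2$ with $F=0$ gives such a ring for which $R_P$ is not even FH-finite.

\section{Cartier-anti-nilpotency versus $F$-anti-nilpotency}

In this section all rings are $F$-finite, and hence excellent.

Let $M$ be a simple Cartier module over $R$ with $C\neq0$. If $\pp$ is an associated prime of $M$, then $(0:_M\pp)$ is a nonzero Cartier submodule. So $\pp=\Ann_RM$, and $M$ is torsion-free over $R/\pp$. Let $K$ be the fraction field of $R/\pp$. The Cartier module $M_K=M\otimes_RK$ is simple with $C\ne0$. The kernel of its adjoint map is a proper Cartier submodule, so that map is injective. By a dimension count, $M_K$ is unit.

Fix a nonzero $K$-linear map $\kappa\colon F_*K\to K$. The rule $\kappa\circ F(\lambda)=\lambda\circ C$ defines a Frobenius action on $H=\Hom_K(M_K,K)$, and its linearization $F^*H\to H$ is bijective. By \cite[Proposition 4.1.1]{Katz}, the functor $H\mapsto(H\otimes_KK^{\rm sep})^{F=1}$ is an equivalence from such modules to finite-dimensional continuous $\FF_p$-representations of the absolute Galois group of $K$. Taking annihilators matches the Cartier submodules of $M_K$ with the subrepresentations.

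We call the image of this representation the {\it monodromy group} of $M$. Changing $\kappa$ twists the representation by a character with values in $\FF_p^\times$. So whether $p$ divides the order of the group depends only on $M$. If $M$ has rank one, the order is prime to $p$.

\begin{lemma}\label{l:regular}
Let $D$ be a regular local ring, $M$ a unit Cartier module over $D$, and $L\subseteq M$ a Cartier submodule such that $M/L$ is torsion. Then $L=M$.
\end{lemma}

\begin{proof}
Choose $0\neq z\in D$ with $zM\subseteq L$. Since $D$ is regular, for $e\gg0$ there is a $D$-linear map $\phi\colon F^e_*D\to D$ with $\phi(z)=1$. Let $x\in M$. Since $M$ is unit, the map $r\mapsto\phi(r)x$ has the form $r\mapsto C^e(rx')$ for some $x'\in M$. Then $x=C^e(zx')\in L$.
\end{proof}

\begin{proposition}\label{p:tame}
Let $R$ be local, and let $M$ be a simple Cartier module with $C\neq0$. Suppose that $M$ has finite length as an $R$-module, or that its monodromy group has order prime to $p$. Then $\widehat M$ is an anti-nilpotent Cartier module over $\widehat R$.
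\end{proposition}

\begin{proof}
If $M$ has finite length, then $\widehat M=M$ and there is nothing to prove. In the other case we may replace $R$ by $R/\Ann_RM$, and so assume that $R$ is a domain with fraction field $K$. Then $\widehat R$ is reduced, and $\widehat M$ is torsion-free over it.

We claim that if $L\subseteq\widehat M$ is a Cartier submodule with $\widehat M/L$ torsion, then $L=\widehat M$. Choose $0\neq a\in R$ such that $R_a$ is regular and $M_a$ is unit. By excellence, $\widehat R_a$ is regular. Since $F_*\widehat R=F_*R\otimes_R\widehat R$, the module $\widehat M_a$ is unit. Lemma~\ref{l:regular}, applied at each prime of $\widehat R_a$, gives $L_a=\widehat M_a$. Hence $L\cap M$ contains $a^jM$ for some $j$. It is thus a nonzero Cartier submodule of $M$, so it equals $M$. This proves the claim.

Let $K'$ be one of the fields whose product is the total ring of fractions of $\widehat R$. We have $F_*K'=F_*K\otimes_KK'$. So the representation attached to $M_K\otimes_KK'$ is the restriction of the one attached to $M_K$. By Maschke's theorem it is semisimple. Therefore every Cartier submodule of $M_K\otimes_KK'$ has a Cartier complement.

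Now let $N\subseteq\widehat M$ be a Cartier submodule. Choose a complement to $N$ over the total ring of fractions, and let $N'$ be its intersection with $\widehat M$. Then $N\cap N'=0$, and $\widehat M/(N\oplus N')$ is torsion. By the claim, $\widehat M=N\oplus N'$. The map $C$ is surjective on $M$, hence on $\widehat M$, hence on $N$.
\end{proof}

\begin{theorem}\label{t:tame}
Let $R$ be a Cartier-anti-nilpotent local ring, for instance an $F$-anti-nilpotent one, and let $P$ be a prime. Suppose that every composition factor of the Cartier modules $H^{-i}(\omega^\bullet_R)$ whose annihilator is strictly contained in $P$ has monodromy group of order prime to $p$. Then $R_P$ is $F$-anti-nilpotent.
\end{theorem}

\begin{proof}
By (C3), $H^{-i}(\omega_R^\bullet)_P$ has a finite filtration whose factors are the modules $M_P$, where $M$ runs over the composition factors with $\Ann_RM\subseteq P$. Each $M_P$ is simple and has the same monodromy group as $M$. If $\Ann_RM=P$, then $M_P$ has finite length. So Proposition~\ref{p:tame} applies to every $M_P$. Completion is exact, and anti-nilpotency is closed under extensions. Hence the completion of $R_P$ is Cartier-anti-nilpotent, and we conclude by (C1).
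\end{proof}

\begin{cor}\label{c:low}
A Cartier-anti-nilpotent local ring that is regular on its punctured spectrum is $F$-anti-nilpotent. This applies to every Cartier-anti-nilpotent local ring that has dimension at most one, or is normal of dimension two.

Consequently, if $R$ is $F$-anti-nilpotent and either $\dim R\leq2$, or $R$ is normal and $\dim R\leq3$, then every localization $R_P$ is $F$-anti-nilpotent.
\end{cor}

\begin{proof}
Let $(R,\mm)$ be Cartier-anti-nilpotent and regular on its punctured spectrum. Let $M$ be a composition factor of $H^{-i}(\omega_R^\bullet)$ with annihilator $\pp\neq\mm$. Then $H^{-i}(\omega_R^\bullet)_\pp$ is the canonical module of the regular ring $R_\pp$. It is unit and free of rank one, hence simple by Lemma~\ref{l:regular}. So it equals $M_\pp$, and $M$ has rank one. Theorem~\ref{t:tame} now applies with $P=\mm$.

At a minimal prime, a Cartier-anti-nilpotent ring is Artinian and $F$-injective, and therefore a field. This covers dimension at most one. A normal local ring of dimension two is regular on its punctured spectrum. For the last assertion, let $P\neq\mm$. Then $R_P$ is Cartier-anti-nilpotent by (C2), and it either has dimension at most one or is normal of dimension two.
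\end{proof}

Thus both dimensions in Theorem~\ref{t:main} are optimal for $F$-finite rings. The same holds for the dimensions, two and three, of the rings $R_P$ in Corollary~\ref{c:consequences}(1).

\end{document}
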